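\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\cp{\mathbb{CP}}
\def\mcp{\mathcal P}
\def\mcl{\mathcal L}
\def\var{\varepsilon}
\def\vs{\vec\sigma}

\title{On the perimeter of quadrilateral orbits and the classification of
4-reflective complex algebraic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivrii's conjecture predicts that the periodic orbits of a Euclidean billiard form a set of
measure zero. Its complex version fails for period four, and A.~Glutsyuk found all the
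planar algebraic counterexamples: a line together with two curves symmetric about it,
certain quadruples of concurrent lines, and pairs of confocal conics. We give a short,
self-contained proof of this classification. We show that a two-parameter family of
quadrilateral orbits has zero signed perimeter, because any other value could be doubled
indefinitely. It follows that the tangent lines at the four vertices are concurrent,
and a short computation with their slopes yields the equations of the mirrors.
No analysis of singular points or of degenerate orbits is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result: a short proof of the classification}

According to V.~Ya.~Ivrii's conjecture \cite{Ivrii}, {\it almost no orbit of a smooth
Euclidean billiard is periodic.} This is the hypothesis under which Ivrii established the
second term of Weyl's asymptotic formula. In the plane, period three was settled by
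M.~Rychlik \cite{rychlik} (see also \cite{W}), and period four by A.~Glutsyuk and
Yu.~Kudryashov \cite{gk}. The general planar conjecture is the subject of the recent
preprint \cite{plane}; we have not had access to its full text and do not use it.

Glutsyuk \cite{alg} posed the problem for complex curves, where open sets of periodic
orbits do occur, and solved it for period four and algebraic mirrors. He later extended
the answer to analytic mirrors \cite{an}, using the algebraic case as an ingredient.
The purpose of this paper is to prove the algebraic classification by a different and much
shorter argument. We first recall the setting of \cite{alg}.

The affine plane $\cc^2\subset\cp^2$ carries the complex-bilinear scalar product
$\langle\cdot,\cdot\rangle$ with quadratic form $dz_1^2+dz_2^2$. The {\it isotropic} lines
are the line at infinity and the lines on whose direction this form vanishes.
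For every other line $T$, the {\it symmetry} $\sigma_T$ is the non-trivial isometry that
fixes $T$ pointwise. It extends to a projective involution.

\begin{definition}\label{deforb}
A {\it billiard} is an ordered quadruple $(a_1,a_2,a_3,a_4)=(a,b,c,d)$ of irreducible
algebraic curves in $\cp^2$, called {\it mirrors}, none of which is an isotropic line.
Indices are taken modulo 4. An {\it orbit} $A_1A_2A_3A_4=ABCD$ consists of points
$A_j\in a_j$, each with a chosen local branch of $a_j$, such that for every $j$:

- $A_j\neq A_{j+1}$, and the tangent line $T_j$ to the branch at $A_j$ is not isotropic;

- the lines $A_{j-1}A_j$ and $A_jA_{j+1}$ (the {\it edges}) differ from $T_j$ and are
interchanged by $\sigma_j=\sigma_{T_j}$.

\noindent The billiard is {\it 4-reflective} if all the pairs $(A,B)$ in some non-empty open
subset of $a\times b$ extend to orbits.
\end{definition}

A {\it rotation around} a point $O\in\cc^2$ is an isometry with unit Jacobian that fixes $O$.
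A rotation around a point at infinity means a translation. Confocality of complex conics
is recalled in Subsection \ref{ssconf}.

\begin{theorem}[{Glutsyuk \cite[theorem 1.11]{alg}}]\label{tclass}
A billiard $a$, $b$, $c$, $d$ is 4-reflective if and only if, after a cyclic renaming of the
mirrors, it belongs to one of three types:

1) $a=c$ is a line, $b\neq a$, and $d=\sigma_a(b)$;

2) the mirrors are four distinct lines with a common point $O\in\cp^2$, and some rotation
around $O$ takes the pair $(a,b)$ to the pair $(d,c)$;

3) $a=c$ and $b=d$ are distinct smooth confocal conics.
\end{theorem}

We prove both implications. From algebraic geometry we use only basic facts: the
dimension of images and fibers of algebraic maps, generic smoothness, and projective
duality of plane curves. No result of \cite{alg} or \cite{an} is assumed.

\subsection{Plan of the proof of Theorem \ref{tclass} and relation to earlier work}

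The proof in \cite{alg} studies degenerate limits of orbits, with the help of Puiseux
expansions at cusps and at points of isotropic tangency. It shows successively that
non-linear mirrors are rational, have maximal isotropic tangencies, have no cusps, are
conics, and are confocal. We work with generic orbits only. Section \ref{sprel} contains the
preliminaries, including the definition of the {\it signed perimeter} $L$. The proof then
has three steps.

\medskip
Step 1. {\it The perimeter vanishes} (Section \ref{szero}). The perimeter is locally
constant on a two-parameter family of orbits. Hence it takes finitely many values on all
such families with mirrors chosen among $a,b,c,d$. The length of $AB$ is a square root, and
analytic continuation can change its sign. So if $L\neq0$, the edge $AB$ has two
completions $ABCD$ and $ABC'D'$, with perimeters $L$ and $-L$. Then $CDD'C'$ is an orbit
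of perimeter $2L$. Repeating the construction contradicts finiteness.

\medskip
Step 2. {\it The mirrors are lines or conics as listed} (Section \ref{sclass}). The equality
$L=0$ gives $\sigma_1\sigma_2=\sigma_4\sigma_3$. Thus the four tangent lines have a common
point $P$. If two neighbor mirrors are not lines, we take $P$ as the parameter of the
family. In isotropic coordinates the slopes of the tangent lines satisfy
$\mu_1\mu_3=\mu_2\mu_4$. Differentiating this relation produces the tangential equations
of two confocal conics. The remaining case, where two opposite mirrors are lines, is immediate.

\medskip
Step 3. {\it The listed billiards are 4-reflective} (Section \ref{sconv}). For confocal
conics, the points of contact of the four tangents drawn from a generic point form an orbit.

\medskip
Several ingredients are borrowed. The passage from $ABCD$ and $ABC'D'$ to $CDD'C'$ is due
to Glutsyuk \cite[proof of lemma 3.1]{alg}, who used it to prove birationality of the
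billiard correspondence. He also used isotropic edges to exclude odd periods \cite{odd},
and treated types 1) and 2) in \cite[examples 1.7, 1.8]{alg} as we do in Step 3.
The constancy of the perimeter and the unfolding of an orbit are classical. So is the
description of the relation $\sigma_1\sigma_2=\sigma_4\sigma_3$; compare
\cite[theorem 5.3]{gonz} for polygonal projective billiards. The computation in Step 2 is an
explicit instance of the Lie--Darboux converse of Abel's theorem for linear webs, see
\cite[chapter 4]{pp}; a related web characterization of confocal conics is given in \cite{ag}.
For real confocal ellipses, 4-reflectivity is Urquhart's theorem \cite[corollary 4.6]{tab},
the concurrency of the tangents is part of the Graves--Chasles theorem
\cite[subsection 2.2]{ab}, and the relation between their slopes is Poncelet's isogonal
property. To our knowledge, the new points are the doubling argument of Step 1 and the
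resulting reduction of the classification to a local computation.

\section{Preliminaries}\label{sprel}

\subsection{Isotropic coordinates and products of symmetries}

We use the coordinates $x=z_1+iz_2$, $y=z_1-iz_2$, in which the quadratic form is $dx\,dy$.
Both are non-constant on every mirror. The non-isotropic lines are the lines
$y=\mu x+\nu$ with {\it slope} $\mu\neq0$. The linear part of the symmetry $\sigma$ in such a line is
\begin{equation}\label{lin}
\vs(X,Y)=(Y/\mu,\ \mu X).
\end{equation}

\begin{proposition}\label{pfour}
Let $T_1,\dots,T_4$ be non-isotropic lines with slopes $\mu_j$ and symmetries $\sigma_j$.
Suppose that $T_1\neq T_2$, and set $O=T_1\cap T_2\in\cp^2$. Then
$\sigma_1\sigma_2=\sigma_4\sigma_3$ if and only if all four lines pass through $O$ and a
rotation around $O$ takes $(T_1,T_2)$ to $(T_4,T_3)$. For four lines through a finite point
$O$, such a rotation exists if and only if $\mu_1\mu_3=\mu_2\mu_4$.
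\end{proposition}

\begin{proof}
If $O$ is finite, take it as the origin. By (\ref{lin}),
$\sigma_1\sigma_2(x,y)=(\frac{\mu_2}{\mu_1}x,\frac{\mu_1}{\mu_2}y)$, and $O$ is the only finite
fixed point of this map. If $O$ is infinite, then $\sigma_1\sigma_2$ is the translation by
$2w$, where $w\neq0$ is the vector orthogonal to $T_1$ such that $T_1=T_2+w$.
In both cases the product is not the identity, and knowing it is equivalent to knowing $O$
together with the ratio $\mu_1/\mu_2$ (respectively, the vector $w$). The same applies to
the pair $(T_4,T_3)$, if these lines are distinct. Finally, two pairs of lines through $O$
have the same ratio (vector) exactly when they differ by a rotation around $O$.
For infinite $O$ this is clear. For finite $O$ it holds because the rotations
$(x,y)\mapsto(x/\lambda,\lambda y)$ multiply all the slopes by $\lambda^2$.
\end{proof}

\subsection{Confocal conics and their tangential equations}\label{ssconf}

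Following \cite[subsection 2.4]{alg}, we call two smooth complex conics {\it confocal} if
their pair lies in the Zariski closure of the set of pairs of real confocal ellipses.
Let us check that this agrees with the classical description by tangential equations.

The lines $u_1z_1+u_2z_2+u_3=0$ tangent to a smooth conic are the zeros of a non-degenerate
quadratic form $Q(u)$, defined up to a factor: its {\it tangential form}.
Set $\Omega=u_1^2+u_2^2$. The line $y=\mu x+\nu$ has $u=(\mu-1,\,i(\mu+1),\,\nu)$.
Thus in the affine chart $(\mu,\nu)$ of the dual plane, $Q$ is a quadratic polynomial and
$\Omega=-4\mu$.

\begin{proposition}\label{pconf}
Two distinct smooth conics are confocal if and only if they have tangential forms
$Q(\mu,\nu)$ and $Q(\mu,\nu)+\lambda\mu$ with $\lambda\neq0$.
\end{proposition}

\begin{proof}
The ellipse $z_1^2/p+z_2^2/q=1$ has tangential form $pu_1^2+qu_2^2-u_3^2$. The ellipses
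confocal to it are obtained by adding the same number to $p$ and $q$, and $\Omega$ is
invariant under Euclidean motions. Hence the pairs of real confocal ellipses are given by the
forms $(Q,Q+t\Omega)$, with $(Q,t)$ ranging over a non-empty open subset of $\rr^7$.
Such a subset is Zariski dense in $\cc^7$. So every pair of non-degenerate complex forms
$(Q,Q+t\Omega)$ defines confocal conics.

Conversely, linear dependence of $\Omega$ and the two tangential forms is a Zariski closed
condition on pairs of smooth conics. So it holds for all confocal pairs. If the conics are
distinct, $\Omega$ is then a linear combination of their forms. Both coefficients are non-zero,
since $\Omega$ is degenerate and non-zero. It remains to rescale the forms.
\end{proof}

\subsection{Regular orbits and the signed perimeter}

The orbits of a billiard form a quasiprojective set $\mcp$ in the product of the
normalizations of the mirrors. {\it Two neighbor vertices determine an orbit up to finitely
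many choices.} Indeed, they determine the two adjacent edges. Each of these edges is not
tangent to the next mirror at the next vertex, so it differs from that mirror and meets
it in a finite set. Hence $\dim\mcp\leq2$, and {\it the billiard is 4-reflective if and only if
$\dim\mcp=2$.} Note also that $T_j\neq T_{j+1}$ in every orbit, since otherwise the edge
$A_jA_{j+1}$ would equal $T_j$. In particular, if $\mcp\neq\emptyset$, then two neighbor
mirrors cannot be the same line.

\begin{definition}\label{defreg}
An orbit is {\it regular} if

(i) its vertices are finite smooth points of the corresponding mirrors;

(ii) its edges are not isotropic, and neighbor edges are distinct lines;

(iii) near this orbit, $\mcp$ is a smooth surface on which each pair $(A_j,A_{j+1})$ is a system
of local coordinates.
\end{definition}

The regular orbits form a Zariski open subset $U\subset\mcp$, and
\begin{equation}\label{small}
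\dim(\mcp\setminus U)\leq1.
\end{equation}
For (i) and (iii) this follows from the finiteness just proved and from generic smoothness.
If (i) holds and (ii) fails, then for some $j$ the edge $A_jA_{j+1}$ is one of three lines
through $A_j$: the two isotropic lines or the normal to $T_j$. Given $A_j$, this leaves
finitely many choices of $A_{j+1}$, and hence of the orbit. This proves (\ref{small}).

Given a regular orbit, choose one of the two vectors $v_1$ parallel to $A_1A_2$ with
$\langle v_1,v_1\rangle=1$. We call this choice an {\it orientation}. Define unit vectors
$v_j$, signed lengths $l_j$ and the {\it (signed) perimeter} $L$ by
$$v_j=\vs_jv_{j-1}\ \ (j=2,3,4),\qquad A_{j+1}-A_j=l_jv_j,\qquad L=l_1+l_2+l_3+l_4.$$
Reversing the orientation changes the sign of $L$.

\begin{proposition}\label{pvar}
For every oriented regular orbit one has $\vs_1v_4=v_1$. The perimeter is locally constant,
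and it takes finitely many values on the oriented regular orbits of a given billiard.
\end{proposition}

\begin{proof}
Work locally on $U$, with $v_1$ holomorphic. By the reflection law, $\vs_1v_4=\var v_1$ with
a constant $\var=\pm1$. Since $\langle v_j,dv_j\rangle=0$, we have
$dl_j=\langle v_j,dA_{j+1}-dA_j\rangle$. The isometry $\vs_j$ fixes $dA_j$, so summation gives
$$dL=\sum_{j=1}^4\langle v_{j-1}-v_j,dA_j\rangle=(\var-1)\langle v_1,dA_1\rangle.$$
Take local parameters $A=A(s)$, $B=B(t)$ as coordinates on $U$. Then $\partial_tL=0$ and
$\partial_sL=(\var-1)\langle v_1,\dot A\rangle$. Hence
$(\var-1)\langle\partial_tv_1,\dot A\rangle=0$.
The vector $l_1\partial_tv_1=\dot B-(\partial_tl_1)v_1$ is non-zero, since $AB\neq T_2$, and it is
orthogonal to $v_1$. So it is not orthogonal to $\dot A$, since $AB\neq T_1$.
Therefore $\var=1$ and $dL=0$. The oriented regular orbits form a quasiprojective double cover
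of $U$, which has finitely many connected components. This gives the last statement.
\end{proof}

\section{Vanishing of the perimeter and concurrency of tangent lines}\label{szero}

The next lemma says that the two orientations of a chord are analytic continuations of
each other. We then use it to double the perimeter.

\begin{lemma}\label{lirr}
Let $a$ and $b$ be mirrors that are not the same line. Let $W$ be the set of triples
$(A,B,v)$, where $A\in a$ and $B\in b$ are distinct finite smooth points and $v$ is a unit
vector parallel to $AB$. Then $W$ is an irreducible surface.
\end{lemma}

\begin{proof}
Set $f=(x_B-x_A)(y_B-y_A)$. Writing $B-A=lv$ identifies $W$ with the double cover $l^2=f$
of a Zariski open subset of $a\times b$. So we must show that $f$ is not the square of a
rational function on $a\times b$.

A generic line $y=\mathrm{const}$ meets both $a$ and $b$ in $\cc^2$, and all the finite
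intersections are transverse and at smooth points. Suppose that it contains at least two
finite points of $a\cup b$. Then we can choose distinct $A\in a$ and $B\in b$ on it.
At $(A,B)$ we have $x_A\neq x_B$, so $f=0$ and $df\neq0$. Hence $f$ is not a square.
The same argument applies to the lines $x=\mathrm{const}$.

In the remaining case $a=b$, and both $x$ and $y$ have degree one on this curve. Then $y$ is
a M\"obius function of $x$. It is not affine, since $a=b$ is not a line. So
$y=y_0+k/(x-x_0)$ with $k\neq0$, and
$$f=\frac{-k(x_B-x_A)^2}{(x_A-x_0)(x_B-x_0)}.$$
This is not a square either.
\end{proof}

\begin{theorem}\label{tzero}
Every oriented regular orbit of a billiard has perimeter zero.
\end{theorem}

\begin{proof}
Consider all the billiards, at most $4^4$ in number, whose mirrors are chosen among the four
given curves, with repetitions allowed. Let $\mcl\subset\cc$ be the set of perimeters of their
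oriented regular orbits. It is finite, by Proposition \ref{pvar}. Hence it suffices to show
that $L\in\mcl\setminus\{0\}$ implies $2L\in\mcl$.

Let $a$, $b$, $c$, $d$ now denote a billiard from this collection that realizes the value
$L\neq0$. Its oriented regular orbits of perimeter $L$ form a non-empty quasiprojective
surface, by Proposition \ref{pvar}. So do those of perimeter $-L$. The map
$ABCD\mapsto(A,B,v_1)$ sends each of these two surfaces locally biholomorphically to $W$,
by (iii). Since $W$ is irreducible, both images contain Zariski open dense subsets, so they
intersect. We obtain two holomorphic families of oriented regular orbits
$$ABCD \ \text{ of perimeter } L,\qquad ABC'D' \ \text{ of perimeter } -L,$$
parametrized by the same triples $(A,B,v_1)$ in an open subset of $W$. We mark the data of the
second orbit by primes. The two orbits share $l_1$, the lines $BC=BC'$ and $AD=AD'$, and the
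vectors $v_2=\vs_2v_1$ and $v_4=\vs_1v_1$ along these lines.

We claim that $C\neq C'$. Otherwise, the reflection law at this smooth point of $c$ gives
$CD=C'D'$. This line differs from $AD=AD'$, by (ii), so $D=D'$. The two oriented orbits then
coincide, which is impossible because $L\neq-L$. In the same way, $D\neq D'$.

Therefore $CDD'C'$ is an orbit of the billiard $c$, $d$, $d$, $c$. Indeed, its edges are the
lines $CD$, $AD$, $C'D'$, $BC$, and at each vertex we have the same two lines and the same
mirror as in one of the two original orbits. The unit vectors $v_3$, $v_4$, $v_3'$, $v_2$ along
these edges are taken one to the next by the symmetries at $D$, $D'$, $C'$, $C$. Moreover,
\begin{align*}
D-C&=l_3v_3, & D'-D&=(l_4-l_4')v_4,\\
C'-D'&=-l_3'v_3', & C-C'&=(l_2-l_2')v_2.
\end{align*}
The sum of the four coefficients is
$$(l_2+l_3+l_4)-(l_2'+l_3'+l_4')=(L-l_1)-(-L-l_1)=2L.$$
By (iii), the pair $(C,D)$ ranges over an open subset of $c\times d$. So some of the orbits
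$CDD'C'$ are regular, by (\ref{small}). Hence $2L\in\mcl$, and the theorem is proved.
\end{proof}

\begin{corollary}\label{cconc}
For every regular orbit one has $\sigma_1\sigma_2=\sigma_4\sigma_3$. The tangent lines
$T_1,\dots,T_4$ have a common point $P\in\cp^2$. If $P$ is finite, their slopes satisfy
$\mu_1\mu_3=\mu_2\mu_4$.
\end{corollary}

\begin{proof}
Orient the orbit. By Proposition \ref{pvar}, for every $j$ modulo 4 and every $t\in\cc$,
$$\sigma_{j+1}(A_j+tv_j)=A_{j+1}+(t-l_j)v_{j+1}.$$
Hence $\sigma_1\sigma_4\sigma_3\sigma_2$ sends $A_1+tv_1$ to $A_1+(t-L)v_1$, and $L=0$.
An isometry with unit Jacobian that fixes a non-isotropic line pointwise is the identity.
This proves the first statement. The others follow from Proposition \ref{pfour}.
\end{proof}

\section{Determination of the mirrors}\label{sclass}

In this section $a$, $b$, $c$, $d$ is a 4-reflective billiard, so $U\neq\emptyset$.
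Either two neighbor mirrors are both different from lines, or two opposite mirrors are both
lines. We treat these two cases in turn. Recall that an irreducible curve with infinitely many
points whose tangent lines pass through a fixed point is a line through that point.

\subsection{Case of two non-linear neighbor mirrors}

\begin{proposition}\label{pconics}
If neither $a$ nor $b$ is a line, then the billiard has type 3).
\end{proposition}

\begin{proof}
The rational map $(A,B)\mapsto P=T_1\cap T_2$ from $a\times b$ to $\cp^2$ has finite fibers,
since neither curve is a line. So near a generic regular orbit the point $P=(x,y)$ is finite and
can be used as a coordinate on $U$. We let it range over a small bidisk. By Corollary
\ref{cconc}, all four lines $T_j$ pass through $P$. In particular, no mirror is a line.

By (iii), each vertex $A_j$ is a submersion from the bidisk to $a_j$. Along a level curve of
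$A_j$ the line $T_j$ is constant and contains $P$. So this level curve is a piece of $T_j$,
and the slope $\mu_j$ is constant on it. This means that
\begin{equation}\label{burg}
\partial_x\mu_j+\mu_j\,\partial_y\mu_j=0.
\end{equation}
Using Corollary \ref{cconc}, set
$$p=\mu_1\mu_3=\mu_2\mu_4\neq0,\qquad s=\mu_1+\mu_3,\qquad \tilde s=\mu_2+\mu_4.$$
Equations (\ref{burg}) for $j=1,3$ give $p_x=-ps_y$ and $s_x=p_y-ss_y$. Equivalently,
\begin{equation}\label{sp}
s_y=-\frac{p_x}p,\qquad \Bigl(\frac sp\Bigr)_x=\frac{p_y}p.
\end{equation}
The same equations hold with $\tilde s$ in place of $s$. Hence $s-\tilde s$ depends only on $x$, and
$(s-\tilde s)/p$ depends only on $y$. These functions do not vanish, because
$\mu_1(s-\tilde s)=(\mu_1-\mu_2)(\mu_1-\mu_4)$ and $T_1\neq T_2,T_4$. Set
$$F(x)=\frac1{s-\tilde s},\qquad G(y)=\frac p{s-\tilde s},\qquad H(x,y)=\frac s{s-\tilde s}.$$
Then $\mu_1,\mu_3$ are the roots of $F\mu^2-H\mu+G$, and $\mu_2,\mu_4$ are the roots of
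$F\mu^2-(H-1)\mu+G$.

Since $p=G/F$ and $H=Fs=Gs/p$, equations (\ref{sp}) become
$$H_y=F'(x),\qquad H_x=G'(y).$$
Thus $F''(x)=G''(y)$, and both sides equal a constant $2\kappa$. Integrating, we get
$$F=\kappa x^2+2\alpha x+\gamma,\qquad G=\kappa y^2+2\beta y+\delta,\qquad
H=2\kappa xy+2\beta x+2\alpha y+\eta$$
with constant coefficients. Consequently $F\mu^2-H\mu+G=Q(\mu,y-\mu x)$, where
\begin{equation}\label{Q}
Q(\mu,\nu)=\kappa\nu^2+2(\beta-\alpha\mu)\nu+\gamma\mu^2-\eta\mu+\delta.
\end{equation}

The line through $P$ with slope $\mu$ has coordinates $(\mu,\nu)=(\mu,y-\mu x)$. So the dual
curves $a^*$ and $c^*$ lie in the conic $Q=0$, while $b^*$ and $d^*$ lie in the conic
$Q+\mu=0$. Neither polynomial is identically zero, since $F\neq0$. Each of the four dual curves
is irreducible and is not a line. Therefore both conics are smooth, $a^*=c^*=\{Q=0\}$ and
$b^*=d^*=\{Q+\mu=0\}$. The two conics are distinct: otherwise $Q$ would be proportional to $\mu$,
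that is, to the degenerate form $\Omega$. By duality and Proposition \ref{pconf}, $a=c$ and $b=d$
are distinct smooth confocal conics.
\end{proof}

\subsection{Case of two straight opposite mirrors}

\begin{proposition}\label{plines}
If $a$ and $c$ are lines, then the billiard has type 1) or 2).
\end{proposition}

\begin{proof}
Case 1): $a=c$. In a regular orbit the lines $AB$ and $CB$ are distinct, and $\sigma_a$ takes them
to $AD$ and $CD$. Hence $D=\sigma_a(B)$. Since $B$ ranges over an open subset of $b$, we get
$d=\sigma_a(b)$. Neighbor mirrors are not the same line, so $b\neq a$. This is type 1).

Case 2): $a\neq c$. Set $O=a\cap c$. By Corollary \ref{cconc}, the tangent lines $T_2$ and
$T_4$ of every regular orbit pass through $O$. Hence $b$ and $d$ are lines through $O$.
If $b=d$, Case 1) applies after a cyclic renaming. Otherwise the four lines are distinct, and
$\sigma_a\sigma_b=\sigma_d\sigma_c$ by the same corollary. By Proposition \ref{pfour}, this is type 2).
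\end{proof}

\section{Existence of orbits. End of proof of Theorem \ref{tclass}}\label{sconv}

Propositions \ref{pconics} and \ref{plines} show that every 4-reflective billiard has one of the
types 1)--3). It remains to exhibit a two-parameter family of orbits for each type.

\medskip
{\bf Type 1).} Take a generic pair $(A,B)\in a\times b$; in particular, $B\notin a$. Reflect the line
$AB$ in the tangent line to $b$ at $B$, and let $C$ be the intersection point of the reflected line with
$a$. Set $D=\sigma_a(B)$. The reflection law holds at $B$ by construction, and at $A$, $C$, $D$ by
symmetry about $a$. So $ABCD$ is an orbit.

\medskip
{\bf Type 2).} Take a generic line $\ell_1$, not passing through $O$. Set $\ell_2=\sigma_b\ell_1$,
$\ell_3=\sigma_c\ell_2$, $\ell_4=\sigma_d\ell_3$. By Proposition \ref{pfour},
$\sigma_a\sigma_d\sigma_c\sigma_b$ is the identity, so $\sigma_a\ell_4=\ell_1$. None of these lines
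passes through $O$. Hence the points $\ell_j\cap a_j$ are distinct and form an orbit with edges $\ell_j$.

\medskip
{\bf Type 3).} By Proposition \ref{pconf}, the conics $a$ and $b$ have tangential forms $Q$ and
$Q+\lambda\mu$. Take a finite point $P\notin a\cup b$ that lies on none of the following finitely
many lines: the common tangents of $a$ and $b$, their isotropic tangents, and their tangents at infinite
points. Draw from $P$ the tangents $T_1,T_3$ to $a$ and the tangents $T_2,T_4$ to $b$. These are four
distinct non-isotropic lines, and their points of contact $A_j$ are finite and different from $P$.
So $A_j\neq A_{j+1}$, and the line $A_jA_{j+1}$ differs from $T_j$ and from $T_{j+1}$. We show that
$A_1A_2A_3A_4$ is an orbit. As $P=T_1\cap T_2$ is determined by the quadrilateral, this will give a
two-parameter family.

Move the origin to $P$; this does not change slopes. Write $A_j=(x_j,y_j)$, so that
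$y_j=\mu_jx_j\neq0$. Every quadratic polynomial $Q$ can be written as in (\ref{Q}), and passing from
$a$ to $b$ changes only the coefficient $\eta$. The slopes $\mu_1,\mu_3$ are the two roots of
$Q(\mu,0)=\gamma\mu^2-\eta\mu+\delta$, whence $\gamma\delta\neq0$.

The lines through $A_1$ form the line $x_1\mu+\nu=y_1$ of the dual plane. By duality, it is tangent to
the conic $Q=0$ at $(\mu_1,0)$. Therefore
$$\frac1{x_1}=\frac{Q_\nu(\mu_1,0)}{Q_\mu(\mu_1,0)}=\frac{2(\beta-\alpha\mu_1)}{\gamma(\mu_1-\mu_3)},$$
and the same formula holds with the indices 1 and 3 interchanged. It follows that
$$\frac{y_1y_3}{x_1x_3}=\frac\delta\gamma,\qquad
\frac1{x_1}+\frac1{x_3}=-\frac{2\alpha}\gamma,\qquad
\frac1{y_1}+\frac1{y_3}=-\frac{2\beta}\delta.$$
The right-hand sides do not involve $\eta$. So the three expressions take the same values for the pair
$A_2,A_4$ as for the pair $A_1,A_3$. The last two of these equalities give
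\begin{align*}
(x_2-x_1)(x_4-x_1)&=x_1^2\Bigl(1-\frac{x_2x_4}{x_1x_3}\Bigr),\\
(y_2-y_1)(y_4-y_1)&=y_1^2\Bigl(1-\frac{y_2y_4}{y_1y_3}\Bigr).
\end{align*}
By the first equality, the two large brackets coincide. Hence
$$(y_2-y_1)(y_4-y_1)=\mu_1^2(x_2-x_1)(x_4-x_1).$$
By (\ref{lin}), this says that $\vs_1(A_2-A_1)$ is parallel to $A_4-A_1$, which is the reflection law at
$A_1$. The three equalities are invariant under a cyclic shift of the indices, so the law holds at
every vertex. This completes the proof of Theorem \ref{tclass}. \qed

\begin{remark}
For an ordinary real orbit, oriented along the motion, all the $l_j$ are positive. Thus Theorem
\ref{tzero} alone shows that a real planar billiard with piecewise-algebraic boundary has no open set
of quadrilateral orbits. This is a special case of the main result of \cite{gk}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{tzero} uses algebraicity in an essential way, both in Lemma \ref{lirr} and in
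the finiteness of $\mcl$. We do not claim a new proof of the analytic classification of \cite{an}.
\end{remark}

\end{document}
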